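# Three balanced tokens maximize all moments and all exponential moments in Herman's protocol

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be the stabilization time of Herman's protocol on a ring of $N$ processes. We prove that the balanced three-token configuration maximizes every moment $\mathbb E T^j$ and every exponential moment $\mathbb E\alpha^T$ with $\alpha\ge1$. This holds for every $N$ and every bias of the coin. It settles the exponential-moment problem of Csóka, Mészáros and Pongrácz, and goes beyond the range of $\alpha$ they considered. They also suggested that this configuration maximizes $\mathbb P(T>t)$ for every $t$. We prove this for all $t$ past an explicit threshold, which lies below the median on large rings. We disprove it at small $t$ for sufficiently biased coins.

## 1. Introduction

A *configuration* $z$ is a set of an odd number of tokens on the ring $\mathbb Z_N$, where $N\ge3$. In each step of Herman's protocol [6], every token independently moves one place clockwise with probability $p\in(0,1)$ and otherwise stays. Two tokens at the same place annihilate. The classical protocol has $p=1/2$. We write
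$$r=p(1-p).$$

Let $T_z$ be the first time at which one token remains. Let $z^*$ be the *balanced* configuration: three tokens whose gaps all equal $\lfloor N/3\rfloor$ or $\lceil N/3\rceil$. It is unique up to rotation. Put $T_*=T_{z^*}$.

### Previous results

* McIver and Morgan [9] showed that three tokens with gaps $a,b,c$ have $\mathbb ET=abc/(rN)$, and conjectured that $z^*$ maximizes the mean. See [8, §3] for general $p$ and $N$.
* Bruna, Grigore, Kiefer, Ouaknine and Worrell [2] proved $\mathbb ET_z\le 4N^2/27$ for $p=1/2$. Independently, Csóka, Mészáros and Pongrácz [3] proved $\mathbb ET_z\le N^2/(27r)$ for all $p$. These bounds are attained only when $3\mid N$.
* For the single value $\alpha_0=(1-4r\sin^2\frac{\pi}{2N})^{-1}$, the paper [3] proves $\mathbb E\alpha_0^{T_z}\le 3/2$, with equality for three equidistant tokens. For $1<\alpha<\alpha_0$ it obtains the extremality of that configuration only conditionally, on an optimization statement tested by computer.
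* Kiefer, Murawski, Ouaknine, Wachter and Worrell [7] proved that the equidistant configuration maximizes $\mathbb P(T>t)$ *among three-token configurations*. The authors of [3] propose removing this restriction, and write that all the evidence points to the result holding for every $t$.

### New results

The positive results hold for all $N\ge3$, all $p\in(0,1)$ and all configurations $z$.

**Theorem 1.** *Let $u:\{0,1,2,\dots\}\to\mathbb R$ have nonnegative forward differences of orders $1,2,3,4$. Then*
$$\mathbb E\,u(T_z)\le \mathbb E\,u(T_*).$$
*In particular, $z^*$ maximizes $\mathbb ET^j$ for every integer $j\ge1$, and $\mathbb E\alpha^T$ for every $\alpha\ge1$.*

The case $j=1$ also gives the exact worst-case mean when $3\nmid N$.

**Corollary 2.** *Let $0<\theta<2\pi/N$ and $\alpha=(1-4r\sin^2(\theta/2))^{-1}$. If $g_0^*,g_1^*,g_2^*$ are the gaps of $z^*$, then*
$$\max_z\mathbb E\alpha^{T_z}=\frac{\sum_i\sin\big(\theta(N/2-g_i^*)\big)}{\sin(\theta N/2)}\le\frac{3\sin(\theta N/6)}{\sin(\theta N/2)} .$$
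*For all $\alpha$ above this range the maximum is infinite.*

The bound $3/2$ of [3] is the case $\theta=\pi/N$. The conditional result of [3] concerns $\theta<\pi/N$.

**Theorem 3.**

(a) *For every integer $t\ge (N^2/36+1)/r$, we have $\mathbb P(T_z>t)\le\mathbb P(T_*>t)$.*

(b) *Let $N=5$ or $N\ge7$, and let $t=\lfloor N/3\rfloor$. If $p$ is small enough, then some $z$ has $\mathbb P(T_z>t)>\mathbb P(T_*>t)$. For $N=5$ this happens whenever $r<1/5$.*

At the threshold in (a), formula (8) below shows that $\mathbb P(T_*>t)\to0.542\ldots$ as $N\to\infty$. So on large rings, (a) identifies the exact worst case for the median and for every higher quantile.

For $p=1/2$ the threshold is $N^2/9+4$. We do not decide whether the tail inequality holds for the fair coin at all smaller $t$. By (b), a proof of that would have to use the value of $p$.

### Method

We build on the key idea of [2]. One bounds the quantity of interest by an alternating sum over the tokens that is unchanged by annihilation and exact for three tokens. One then studies a maximizer by sliding two adjacent tokens together, and sums the resulting conditions over all rotations. The slide is analogous to Blaschke's deformation of Reuleaux polygons.

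We apply this to two larger families of alternating sums. We work on the lattice and use only second differences, which makes the results exact for every $N$. For both families the second differences rule out seven or more tokens, and five tokens are treated directly.

For $N\le4$, every configuration has one token or is a rotation of $z^*$. We therefore assume $N\ge5$ from Section 4 on, except in the proof of Corollary 2.

## 2. Observables

Let $z$ have $K=2m+1$ tokens. Lift their positions to an increasing sequence of integers with $z_{j+K}=z_j+N$. Define the *gaps* and *heights*, indexed modulo $K$, by
$$g_j=z_{j+1}-z_j,\qquad h_j=N/2-(g_{j+1}+g_{j+3}+\dots+g_{j+K-2}).$$
The heights lie in $\Lambda=\mathbb Z+N/2$ and satisfy
$$h_j+h_{j+1}=g_j,\qquad \sum_jh_j=N/2,\qquad |h_j|\le N/2 .$$
Since $K$ is odd, the first of these relations determines the heights.

Call a formula in the token positions *compatible* if it does not depend on which token is labelled $0$ and is unchanged when two coincident tokens are deleted. A compatible formula can be evaluated after a move without first carrying out the annihilations.

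We write $z'$ for the random successor of $z$, and put $\Delta B(h)=B(h+1)-2B(h)+B(h-1)$.

### Functions of the heights

For an odd function $B:\Lambda\to\mathbb R$, put
$$H_B(z)=\sum_jB(h_j).$$
If $g_j=0$, then $h_j=-h_{j+1}$, and deleting these two tokens leaves the other heights unchanged. So $H_B$ is compatible.

In one step, a gap changes by $+1$ or $-1$ with probability $r$ each. The $m$ gaps in the definition of $h_j$ involve disjoint pairs of tokens, so they change independently. Hence
$$\mathbb E H_B(z')=H_{(1+r\Delta)^mB}(z).\tag{1}$$

### Alternating polynomials

For $l=3,5$, let $f_l(z)=\sum g_{i_1}\cdots g_{i_l}$. The sum is over all $0\le i_1<\dots<i_l<K$ whose consecutive differences are odd.

We use three facts from [2, Lemmas 3, 4, 5 and 8]. The statements about $f_3$ originate in [4, 5].

1. The polynomials $f_3$ and $f_5$ are compatible.
2. We have $f_3\le N^3(1-K^{-2})/24$. Since $K\le N$, this gives
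$$f_3\le MN,\qquad\text{where } M=(N^2-1)/24.\tag{2}$$
3. For $m\ge1$ and $p=1/2$,
$$\mathbb Ef_3(z')=f_3-rmN,\qquad \mathbb Ef_5(z')=f_5-r(m-1)f_3+r^2\tbinom m2N.\tag{3}$$

The identities (3) extend to all $p$. Indeed, $f_l$ is translation invariant and has degree at most two in each position. Subtracting the common mean displacement $p$ gives
$$\mathbb Ef_l(z')=\prod_j\big(1+\tfrac r2\partial_{z_j}^2\big)f_l(z).$$
The coefficient of $r^i$ here is homogeneous of degree $l-2i$ in the gaps. It can therefore be read off from the case $r=1/4$, viewed as a polynomial identity with $N=\sum g_j$.

Now let $B_3(h)=h(N^2-4h^2)/12$, so that $\Delta B_3=-2h$. By (1) and (3), $f_3-H_{B_3}$ is a martingale along the process. It vanishes on one-token configurations, so
$$f_3=H_{B_3}.\tag{4}$$

### Trigonometric sums

Put $\delta=\pi/N$, $x_j=\delta z_j$ and $a_j=\delta g_j$, so that $\sum a_j=\pi$. Throughout, $k$ is an integer with $1\le k<N/2$. Define
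$$\Phi_k(z)=\sum_{0\le i<j<K}(-1)^{j-i+1}\sin 2k(x_j-x_i).$$
Relabelling the first token as the last changes both the sign factor and the sign of the sine in each term that contains it. The terms belonging to two coincident tokens cancel. So $\Phi_k$ is compatible.

Each difference $z_j-z_i$ changes by $\pm1$ with probability $r$ each. Hence
$$\mathbb E\Phi_k(z')=\lambda_k\Phi_k(z),\qquad\lambda_k=1-4r\sin^2k\delta\in(0,1).\tag{5}$$

## 3. Upper bounds that are exact for three tokens

The chain is finite and stabilizes almost surely. So if $V$ vanishes on one-token configurations, then $V(z)$ is the expected sum, over times $t<T_z$, of the conditional one-step decreases of $V$.

**The mean.** For $m\ge1$, the expected decrease of $f_3/(rN)$ is $m$. Hence $\mathbb ET_z\le f_3(z)/(rN)$.

By (2) and (3), the expected decrease of $f_3-f_5/M$ is at least $rmN-r(m-1)N=rN$. Hence
$$\mathbb ET_z\le\frac{H_{B_3}(z)-f_5(z)/M}{rN}.\tag{6}$$
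This is the Lyapunov function of [2], with $M$ in place of $N^2/24$.

**The second moment.** Let $B_5$ be the odd quintic polynomial with
$$-\Delta B_5(h)=B_3(h)-2rh,\qquad B_5(N/2)=0.$$
By (1) and (4),
$$\mathbb EH_{B_5}(z')=H_{B_5}-mr(f_3-rN)+r^2\tbinom m2N .$$
Combining this with (3), the expected decrease of $(H_{B_5}-f_5)/(r^2N)$ is
$$\frac{f_3-rmN}{rN}=\frac{\mathbb Ef_3(z')}{rN}\ge\mathbb E(T_z-1).$$
Since $\sum_{t<T}(T-t-1)=\binom T2$, the Markov property gives
$$\mathbb E\binom{T_z}2\le\frac{H_{B_5}(z)-f_5(z)}{r^2N}.\tag{7}$$

**The tail.** For odd $K$,
$$\sum_{i<j}(-1)^{j-i+1}=m,\qquad \sum_{i<j}(-1)^{j-i+1}(z_j-z_i)=0.$$
Apply the standard finite Fourier expansion
$$1-\frac{2y}N=\frac2N\sum_k\cot(k\delta)\sin(2k\delta y)\qquad(y=1,\dots,N-1)$$
to each $y=z_j-z_i$. This gives $m=\frac2N\sum_k\cot(k\delta)\Phi_k(z)$.

Let $2m_t+1$ be the number of tokens at time $t$. By (5),
$$\mathbb P(T_z>t)\le\mathbb Em_t=\frac2N\sum_k\cot(k\delta)\,\lambda_k^t\,\Phi_k(z).\tag{8}$$
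Formulas for the number of surviving particles in terms of pairs go back to Balding [1]; see also [8].

For three tokens, (6), (7) and (8) are equalities. It remains to show that the relevant right-hand sides are largest at $z^*$.

## 4. Maximizing the polynomial bounds

Let $\Lambda_+=\Lambda\cap(0,N/2)$. Call an odd function $B$ *admissible* if $\omega=-\Delta B$ is nonnegative on $\Lambda_+$.

For $h\in\Lambda_+$, put $c_h(y)=\operatorname{sgn}(y)\min(|y|,h)$. Since $c_h$ is odd, 1-Lipschitz and at most $h$,
$$H_{c_h}(z)=\tfrac12\sum_j\big(c_h(h_j)+c_h(h_{j+1})\big)\le\min(Kh,N/2).$$
The heights of $z^*$ are nonnegative, and each is $N/6$ rounded up or down to $\Lambda$. Hence $H_{c_h}(z^*)=\min(3h,N/2)$.

The function $B-\sum_{h\in\Lambda_+}\omega(h)c_h$ is odd and has zero second differences on $(-N/2,N/2)$. It is therefore linear on $[-N/2,N/2]$. Since $\sum h_j$ is constant, we obtain
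$$H_B(z)-H_B(z^*)=\sum_{h\in\Lambda_+}\omega(h)\big(H_{c_h}(z)-\min(3h,N/2)\big).\tag{9}$$

For admissible $B$, the terms with $h\ge N/6$ are nonpositive. Define the *truncation*
$$\bar B=\sum_{h\in\Lambda_+,\;h<N/6}\omega(h)c_h .$$
Then $\bar\omega=-\Delta\bar B$ equals $\omega$ for $|h|<N/6$ and vanishes elsewhere, and
$$H_B(z)-H_B(z^*)\le H_{\bar B}(z)-H_{\bar B}(z^*).\tag{10}$$

When $z$ has five tokens, we label them so that $g_4$ is a largest gap. We write $\hat z$ for the three-token configuration with gaps $(g_0+g_2,\;g_1+g_3,\;g_4)$.

**Lemma 4.** *Let $B$ be admissible.*

(a) *If $K\le3$, then $H_B(z)\le H_B(z^*)$.*

(b) *If $K=5$ and $g_4\ge N/2$, then $H_B(z)\le H_B(\hat z)$.*

(c) *Let $K=5$ and $\mu\ge0$. If $\omega(h)\le2\mu h$ for all $h\in\Lambda_+$ with $h<N/6$, then*
$$H_B(z)-H_B(z^*)\le\mu f_5(z)/g_4^2 .$$

*Proof.* Part (a) follows from (9).

Let $K=5$. The heights of $\hat z$ are $h_0$, $h_1+h_2+h_3$ and $h_4$. We have $h_1=g_1-h_2$ and $h_3=g_2-h_2$, and $B$ is odd. Telescoping therefore gives
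$$H_B(z)-H_B(\hat z)=\sum_{i=1}^{g_1}\sum_{j=1}^{g_2}\omega(i+j-1-h_2).$$
All the arguments of $\omega$ lie in $(-N/2,N/2)$.

Let $n(h)$ be the number of times the argument $h$ occurs. It is a nonincreasing function of $|h-d/2|$, where
$$d=h_1+h_3=g_0+g_3-g_4 .$$
The double sum equals $\sum_{h\in\Lambda_+}(n(h)-n(-h))\,\omega(h)$. Each coefficient $n(h)-n(-h)$ is zero or has the sign of $d$. If $g_4\ge N/2$ then $d<0$, which proves (b).

For (c), by (10) we may replace $B$ by $\bar B$. Then $0\le\omega(h)\le2\mu h$ on all of $\Lambda_+$. If $d\le0$, the double sum is nonpositive. If $d>0$, it is at most $2\mu\sum_hh\,n(h)=\mu g_1g_2d$.

Finally, $(g_4-g_0)(g_4-g_3)\ge0$ gives $d\le g_0g_3/g_4$. Since $f_5=g_0g_1g_2g_3g_4$, part (c) follows by applying (a) to $\hat z$. ∎

A *slide at $j$* moves tokens $j$ and $j+1$ together by $+1$ or by $-1$. For $K\ge3$, both slides give configurations, possibly after an annihilation. So at a maximizer of a compatible function, the second difference along the slide is nonpositive.

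**Proposition 5.** *Let $B$ be admissible, with $\omega(h+1)-\omega(h)\le2$ for all $h\in\Lambda$. Then $H_B-f_5/M$ attains its maximum at $z^*$.*

*Proof.* By (10), it suffices to treat $J=H_{\bar B}-f_5/M$. The jumps of $\bar\omega$ at $\pm N/6$ are downward, so $\bar\omega$ also has increments at most $2$. As $\bar\omega$ is odd,
$$\bar\omega(h)+\bar\omega(h')\le2(h+h')\qquad\text{whenever }h+h'\ge0.$$
In particular, $\bar\omega(h)\le2h$ on $\Lambda_+$.

Let $z$ maximize $J$. If $K\le3$, then $f_5(z)=0$ and Lemma 4(a) applies.

*Seven or more tokens are impossible.* A slide at $j$ changes $(h_j,h_{j+1})$ by $\pm(1,-1)$ and fixes the other heights. It changes $(g_{j-1},g_{j+1})$ by $\pm(1,-1)$ and fixes the other gaps.

The coefficient of $g_{j-1}g_{j+1}$ in $f_5$ is $g_jQ_j$, where
$$Q_j=\sum_{\substack{2\le i<l\le K-2\\ i\text{ even},\ l\text{ odd}}}g_{j+i}\,g_{j+l}>0 .$$
So the second difference of $J$ along the slide is $2g_jQ_j/M-\bar\omega(h_j)-\bar\omega(h_{j+1})$. Since this is nonpositive, every $j$ satisfies
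$$Q_j\le M\qquad\text{and}\qquad\bar\omega(h_j)+\bar\omega(h_{j+1})>0.\tag{11}$$

Choose $j$ with $G:=g_{j-1}+g_j\le2N/K<N/3$. From the definition of $Q_j$ we have $Q_{j-1}+Q_j=UU'$, where
$$U=g_{j+1}+g_{j+3}+\dots+g_{j+K-2},\qquad U'=g_{j+2}+g_{j+4}+\dots+g_{j+K-3}.$$
Here $U+U'=N-G$ and $U=N/2-h_j$. Therefore
$$e:=U-U'=G-2h_j=h_{j-1}+h_{j+1}.$$
By (11), $(N-G)^2-e^2=4UU'\le8M<N^2/3$. Since $N-G>2N/3$, this forces $|e|>N/3$.

So some $h'\in\{h_{j-1},h_{j+1}\}$ has the sign of $e$ and satisfies $|h'|>N/6$. Then $\bar\omega(h')=0$. By (11), $\bar\omega(h_j)>0$, and hence $0<h_j<N/6$.

Now $h_j+h'$ is a gap, so it is positive. Thus $h'>0$, and so $e>N/3$. But then $G=e+2h_j>N/3$, a contradiction.

*Five tokens.* If $g_4^2\ge M$, then Lemma 4(c) with $\mu=1$ gives $J(z)\le J(z^*)$.

Suppose instead that $g_4^2<M$. The case $g_4=1$ would give $N=5$ and $M=1$. So $g_4\ge2$, and hence $N\ge10$.

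All gaps are less than $N/\sqrt{24}<0.205N$. The product of the gaps is log-concave, so its minimum on the simplex $\{g_i\le0.205N,\ \sum g_i=N\}$ is at a vertex. Hence
$$f_5/M\ge24\,(0.205)^4(0.18)\,N^3>0.007N^3 .$$
On the other hand, (9) gives
$$H_{\bar B}(z)-H_{\bar B}(z^*)\le\sum_{h\in\Lambda_+,\;h<N/6}2h\big(\min(5h,N/2)-3h\big).$$
The summand is nonnegative and unimodal on $[0,N/6]$. So the sum is at most its integral plus its maximum, which is
$$\frac{2N^3}{675}+\frac{N^2}{25}<0.007N^3 .$$
Again $J(z)\le J(z^*)$. ∎

## 5. Maximizing the trigonometric bounds

Put $\kappa_k=\sin^2(k\delta)/\sin^2\delta$. We use the standard bound $|\sin kx|\le k|\sin x|$.

We also use the following inequalities, valid for $0<x\le\pi/2$ with $y=4x^2/\pi^2$:
$$\cos x\le1-y,\qquad \frac{x}{\sin x}\le(\pi/2)^y.\tag{12}$$
The first follows from the product formula for the cosine. The second holds because, by the product formula for the sine, $\log(x/\sin x)$ is convex in $y$.

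**Proposition 6.** *Let $\beta_1=1$ and $\beta_k\ge0$ for $k\ge2$. Suppose that*
$$\eta:=\sum_{k\ge2}k(2k-1)\kappa_k\beta_k\le0.6,\qquad S:=\sum_{k\ge3}k^3\beta_k\le0.06,\qquad 8\beta_2+S\le0.17.\tag{13}$$
*Then $F=\sum_k\beta_k\Phi_k$ attains its maximum at $z^*$.*

*Proof.* Let $z$ maximize $F$. Define odd functions
$$b_k(h)=\sin\big(2k\delta(N/2-h)\big)=(-1)^{k-1}\sin(2k\delta h),\qquad B=\sum_k\beta_kb_k.$$
Then
$$\omega(h)=-\Delta B(h)=4\sum_k(-1)^{k-1}\beta_k\sin^2(k\delta)\sin(2k\delta h).\tag{14}$$
On $\Lambda_+$ this is at least $4(1-\eta)\sin^2\delta\,\sin(2\delta h)\ge0$. So $B$ is admissible.

For $K\le3$ we have $\Phi_k=\sum_j\sin2ka_j=H_{b_k}$. Thus $F=H_B$, and Lemma 4(a) applies. It remains to treat $K\ge7$ and $K=5$.

### Step 1. Seven or more tokens are impossible

Suppose that $K\ge7$. Let $\xi_j=(x_j+x_{j+1})/2$ and
$$C_j^{(k)}=\sum_{l=2}^{K-1}(-1)^l\cos2k(x_{j+l}-\xi_j).$$
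The part of $\Phi_k$ that changes under a slide at $j$ is $-2\sin(ka_j)C_j^{(k)}$. The slide shifts $\xi_j$ by $\pm\delta$. So the second-difference condition reads
$$8\sum_k\beta_k\sin^2(k\delta)\sin(ka_j)\,C_j^{(k)}\le0.\tag{15}$$

We first bound the terms with $k\ge2$. Write
$$C_j^{(k)}=\cos\vartheta_1-\cos\vartheta_2+\dots+\cos\vartheta_{K-2},\qquad ka_j<\vartheta_1<\dots<\vartheta_{K-2}<2k\pi .$$
On $[0,2k\pi]$, the total increase and the total decrease of the cosine are both $2k$.

The number $C_j^{(k)}-\cos0$ is a sum of increments of the cosine over disjoint intervals. So $C_j^{(k)}\ge1-2k$.

If $\sin ka_j<0$, then $\vartheta_1>\pi$. The same argument applied to $C_j^{(k)}-\cos\pi$ then gives $C_j^{(k)}\le2k-1$.

Whatever the sign of $\sin ka_j$, we conclude that
$$\sin(ka_j)\,C_j^{(k)}\ge-k(2k-1)\sin a_j.$$
Writing $C_j=C_j^{(1)}$, we deduce from (15) that
$$C_j\le\eta\le0.6\qquad\text{for all }j.\tag{16}$$

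Next we derive an identity for the $C_j$. Put $A_j=a_{j-1}+a_j\in(0,\pi)$ and
$$\psi_j(x)=\sum_{l=2}^{K-1}(-1)^l\cos2(x_{j+l}-x).$$
This is a sinusoid, so $\psi_j(\xi_j+v/2)=C_j\cos v+C_j'\sin v$ for some number $C_j'$. Cancelling common terms gives
$$\psi_{j-1}(x)+\psi_j(x)=\cos2(x_{j-1}-x)+\cos2(x_{j+1}-x).$$
Evaluate this identity at $\xi_{j-1}=\xi_j-A_j/2$. Evaluate the corresponding identity for $\psi_j+\psi_{j+1}$ at $\xi_{j+1}=\xi_j+A_{j+1}/2$. The results are
$$C_{j-1}+C_j\cos A_j-C_j'\sin A_j=2\cos a_j\cos A_j,$$
$$C_{j+1}+C_j\cos A_{j+1}+C_j'\sin A_{j+1}=2\cos a_j\cos A_{j+1}.$$
Divide these by $\sin A_j$ and $\sin A_{j+1}$ respectively, add them, and sum over $j$. The $C_j'$ cancel, and we get
$$\sum_j\frac{C_{j-1}+C_j}2\,\cot\frac{A_j}2=\sum_j(\cos a_{j-1}+\cos a_j)\cot A_j.\tag{17}$$

Let $A_*=\arccos0.6=0.927\ldots$ We claim that for $a,b>0$ with $A=a+b<\pi$,
$$(\cos a+\cos b)\cot A-0.6\cot(A/2)\ge1.6\,(A_*-A).\tag{18}$$
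To see this, note that $1+\cos A\le\cos a+\cos b\le2\cos(A/2)$.

* If $A\le\pi/2$, the left side of (18) is at least $0.4\cot(A/2)-\sin A$. This function is convex, and the right side of (18) is its tangent at $A_*$.
* If $A\ge\pi/2$, the left side is at least
$$\frac{\cos A}{\sin(A/2)}-0.6\ge-\sqrt2\,(A-\pi/2)-0.6\ge1.6\,(A_*-A).$$

Now sum (18) over the pairs $(a_{j-1},a_j)$. Using (16), (17) and $\sum A_j=2\pi$, we obtain $0\ge1.6\,(KA_*-2\pi)$. This is false for $K\ge7$.

### Step 2. Five tokens with $\pi/4\le a_4\le\pi/2$

For five tokens,
$$\Phi_k=\sum_j\sin2ka_j-\sum_j\sin2k(a_j+a_{j+1}),\qquad H_{b_k}=\sum_j\sin2k(a_j+a_{j+2}).$$
Expanding a product of five sines and using $\sum a_j=\pi$ gives
$$H_{b_k}-\Phi_k=16(-1)^{k-1}\prod_j\sin ka_j.\tag{19}$$

Let $R_k=\prod_j|\sin ka_j|/\sin a_j$. Since the cosine is log-concave on $[0,\pi/2]$,
$$R_2\le32\cos^5(\pi/5)<11.1.$$
For $k\ge3$, bound the factors of the three smallest gaps by $k$, and the other two by $1/\sin a_j$. The second largest $a_j$ is at least $(\pi-a_4)/4$. Hence
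$$R_k\le\frac{k^3}{\sin a_4\,\sin((\pi-a_4)/4)}\le\frac{k^3}{\sin(\pi/8)}<2.62\,k^3 .$$
For the middle inequality, the denominator is log-concave in $a_4$, so it suffices to check $a_4=\pi/4$ and $a_4=\pi/2$.

By (13),
$$11.1\beta_2+2.62S=1.3875\,(8\beta_2+S)+1.2325\,S<0.31 .$$
We now use (19), then (12) together with $\sum a_j^2\le\pi a_4$:
$$H_B(z)-F(z)\ge0.69\cdot16\prod_j\sin a_j\ge0.69\cdot16\,(2/\pi)^{4a_4/\pi}\prod_ja_j .$$
The function $a^2(2/\pi)^{4a/\pi}$ increases on $[\pi/4,\pi/2]$ and equals $\pi/8$ at $\pi/4$. Hence
$$H_B(z)-F(z)\ge4.3\,a_4^{-2}\prod_ja_j .$$

For $0<h<N/6$, the term $k=2$ of (14) is nonpositive. So $\omega(h)\le8\delta^3(1+S)h$ in this range. Lemma 4(c) with $\mu=4\delta^3(1+S)$ gives
$$H_B(z)-F(z^*)\le4(1+S)\,a_4^{-2}\prod_ja_j\le4.24\,a_4^{-2}\prod_ja_j .$$
Comparing the last two displays, $F(z)\le F(z^*)$.

### Step 3. The remaining five-token configurations

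We first show that $\Phi_1(z)\le17/8$.

Suppose that $a_4>\pi/2$. By (19) and Lemma 4(b),
$$\Phi_1(z)\le H_{b_1}(z)\le H_{b_1}(\hat z)\le2 .$$
The last step holds because $H_{b_1}(\hat z)$ is a sum of three sines, one of which is $\sin2a_4<0$.

Suppose that $a_4<\pi/4$. Put $w_j=1-4a_j/\pi>0$, so that $\sum w_j=1$. Then
$$\Phi_1(z)=\sum_j\cos\frac{\pi w_j}2-\sum_j\sin\frac{\pi(w_j+w_{j+1})}2 .$$
For $0\le v\le1$ we have $\sin(\pi v/2)\ge(3v-v^3)/2$. Indeed, by the Hermite interpolation formula at the nodes $-1,-1,0,1,1$, the difference is a nonnegative multiple of $v(v^2-1)^2$.

Using this, (12) and $w_{j-1}+w_{j+1}\le1-w_j$, we get
$$\Phi_1(z)\le2-\sum_jw_j^2+\tfrac12\sum_j(w_j+w_{j+1})^3\le2+\tfrac12\sum_jw_j^2(1-w_j)\le\tfrac{17}8 .$$

In both cases, integrality of the gaps forces $N=5$ or $N\ge9$.

* Let $N\ge9$. The three angles $2a_j$ of $z^*$ have mean $2\pi/3$, and their squared deviations sum to at most $8\delta^2/3$. Taylor's theorem gives $\Phi_1(z^*)\ge3\sqrt3/2-4\delta^2/3>2.43$.
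* Let $N=5$. Then directly $\Phi_1(z^*)=2.126\ldots$ and $\Phi_1(z)=1.816\ldots$

So $\Phi_1(z^*)-\Phi_1(z)>0.3$ in either case. Finally, $|\Phi_k(z)|\le10$, $|\Phi_k(z^*)|\le3$ and $\sum_{k\ge2}\beta_k\le0.17/8$. Therefore
$$F(z^*)-F(z)>0.3-13\cdot0.17/8>0 .\qquad∎$$

The next lemma checks (13) for the coefficients that arise from (8).

**Lemma 7.** *Let $\beta_k=\rho_k\tan\delta/\tan k\delta$, with $\rho_1=1$. Then (13) holds in each of the following cases:*

(i) $0\le\rho_k\le\kappa_k^{-3}$ *for all $k$;*

(ii) $\rho_k=(\lambda_k/\lambda_1)^t$, *where* $rt\ge N^2/36+1$.

*Proof.* Put $\gamma_k=\kappa_k^{-3}\tan\delta/\tan k\delta$ and $W_l(x)=\cos x\,(x/\sin x)^l$. Then
$$\gamma_k=k^{-7}\,\frac{W_7(k\delta)}{W_7(\delta)},\qquad\kappa_k\gamma_k=k^{-5}\,\frac{W_5(k\delta)}{W_5(\delta)} .$$
Since $\delta\le\pi/5$, both denominators are at least $(1-\delta^2/2)(1+5\delta^2/6)\ge1$. By (12), on $(0,\pi/2]$ we have
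$$W_l\le\max_y\,(1-y)(\pi/2)^{ly}=\frac{(\pi/2)^l}{\mathrm e\,l\log(\pi/2)} .$$
This gives $W_5<1.56$ and $W_7<2.75$.

We have $\sum_{k\ge3}k^{-4}<0.02$ and $\sum_{k\ge3}(2k-1)k^{-4}<0.1343$. Therefore
$$\sum_{k\ge3}k^3\gamma_k\le0.055,\qquad\sum_{k\ge3}k(2k-1)\kappa_k\gamma_k\le0.21.\tag{20}$$

(i) Here $\beta_k\le\gamma_k$. For $k=2$ we have $6\kappa_2\gamma_2\le6\cdot1.56/32<0.3$. Also, with $y=\cos^2\delta$,
$$8\gamma_2=\frac{2y-1}{16y^4}\le\frac{27}{256}<0.11.$$
Together with (20), this proves (13).

(ii) Put $\sigma=\sin^2\delta<0.35$ and $\tau=4rt\sigma$. Then
$$\rho_k\le \exp\big(-t(\lambda_1-\lambda_k)\big)=\exp\big(-\tau(\kappa_k-1)\big).$$
From $\tan\delta\ge\delta$ we get $N^2\sigma\ge\pi^2(1-\sigma)$. Hence
$$\tau\ge(N^2/9+4)\sigma\ge1.096+2.9\sigma .$$

For $k=2$, we have $\tau(\kappa_2-1)\ge(1.096+2.9\sigma)(3-4\sigma)\ge3.288$. So $\rho_2<0.0375$. Since $\beta_2\le\rho_2/2$ and $\kappa_2\le4$, we get $8\beta_2\le0.15$ and $6\kappa_2\beta_2\le0.45$.

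Indices $k\ge3$ occur only when $N\ge7$. In that case $\sigma<0.189$ and $\kappa_k\ge\kappa_3=(3-4\sigma)^2>5$. The function $\kappa^3\exp(-\tau(\kappa-1))$ decreases for $\kappa\ge3$. Therefore
$$\begin{aligned}\log(\kappa_k^3\rho_k)&\le6\log(3-4\sigma)-8(1.096+2.9\sigma)(1-\sigma)(1-2\sigma)\\&\le-2.17-4.8\sigma+52.1\sigma^2<-1.21<\log0.3 .\end{aligned}$$
Thus $\beta_k\le0.3\gamma_k$ for $k\ge3$. By (20), we obtain $\eta\le0.513$, $S\le0.0165$ and $8\beta_2+S\le0.1665$. ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** Let $D$ denote the forward difference. Put $q_0=D^3u(0)$, and $q_s=D^4u(s-1)$ for $s\ge1$. The discrete Taylor formula gives
$$Du(t)=Du(0)+t\,D^2u(0)+\sum_{s=0}^{t}q_s\binom{t-s}2 .$$
Multiply by $\mathbb P(T_z>t)$ and sum over $t$. This yields
$$\mathbb Eu(T_z)=u(0)+Du(0)\,\mathbb ET_z+D^2u(0)\,\mathbb E\binom{T_z}2+\sum_{s\ge0}q_sY_s(z),$$
where
$$Y_s(z)=\sum_{t\ge s}\binom{t-s}2\,\mathbb P(T_z>t).$$
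The coefficients $Du(0)$, $D^2u(0)$ and $q_s$ are nonnegative. So it suffices to show that each of $\mathbb ET_z$, $\mathbb E\binom{T_z}2$ and $Y_s(z)$ is largest at $z^*$. Recall that (6), (7) and (8) are equalities at $z^*$.

*The mean.* Use (6) and apply Proposition 5 to $B_3$, for which $\omega(h)=2h$.

*The second binomial moment.* Use (7) and apply Proposition 5 to $B_5/M$. Here
$$\omega(h)=\frac{h(N^2-4h^2-24r)}{12M}.$$
This is nonnegative for $0<h\le N/2-1$, because $4N-4>6\ge24r$. Moreover,
$$\omega(h+1)-\omega(h)=2-\frac{(h+1/2)^2+2r}{M}\le2 .$$

*The remaining terms.* By (8),
$$Y_s(z)\le\frac2N\sum_k\cot(k\delta)\,\frac{\lambda_k^{s+2}}{(1-\lambda_k)^3}\,\Phi_k(z).$$
Divide by the coefficient of $\Phi_1$. We are then in case (i) of Lemma 7, with $\rho_k=(\lambda_k/\lambda_1)^{s+2}\kappa_k^{-3}$. Proposition 6 completes the proof. ∎

**Proof of Corollary 2.** Let $B(h)=\sin(\theta h)/\sin(\theta N/2)$. Then $H_B=1$ on one-token configurations. By (1), $\mathbb EH_B(z')=H_B(z)/\alpha$ on three-token configurations.

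So, starting from $z^*$, the process $\alpha^tH_B$ stopped at $T_*$ is a martingale. By (8), $\mathbb P(T_*>t)=O(\lambda_1^t)$, and $\alpha\lambda_1<1$. Letting $t\to\infty$ gives $\mathbb E\alpha^{T_*}=H_B(z^*)$. By Theorem 1, this is the maximum.

The stated inequality follows from the concavity of the sine on $[0,\pi]$. As $\theta\uparrow2\pi/N$ the maximum tends to infinity. By monotonicity in $\alpha$, this gives the last assertion. ∎

**Proof of Theorem 3.** Part (a) follows from (8), Lemma 7(ii) and Proposition 6.

For (b), let $t=\lfloor N/3\rfloor$. The smallest gap of $z^*$ equals $t$, and it shrinks with probability $r$ in each step. Hence $\mathbb P(T_*\le t)\ge r^t$.

Let $z$ have $2m+1$ tokens, where $m=\lfloor(N-1)/2\rfloor$. For $N=5$ and for $N\ge7$ we have $m>t$. Stabilization requires $m$ annihilations, and hence at least $m$ token moves. So
$$\mathbb P(T_z\le t)\le\binom{Nt}{m}p^m=o(r^t)\qquad\text{as }p\to0 .$$

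For $N=5$ and $t=1$, the probabilities can be computed exactly. We have $\mathbb P(T_*\le1)=r$. We have $\mathbb P(T_z\le1)=5r^2$, since there are five ways to choose two disjoint pairs of neighbouring tokens. The second probability is the smaller one exactly when $r<1/5$. ∎

## References

[1] D. Balding, Diffusion-reaction in one dimension, *J. Appl. Probab.* 25 (1988), 733–743.

[2] M. Bruna, R. Grigore, S. Kiefer, J. Ouaknine and J. Worrell, Proving the Herman-Protocol Conjecture, *ICALP 2016*, LIPIcs 55, 104:1–104:12. Full version: arXiv:1504.01130.

[3] E. Csóka, S. Mészáros and A. Pongrácz, Generalized solution for the Herman Protocol Conjecture, arXiv:1504.06963.

[4] Y. Feng and L. Zhang, A nearly optimal upper bound for the self-stabilization time in Herman's algorithm, *Distributed Computing* 28 (2015).

[5] J. Haslegrave, Bounds on Herman's algorithm, *Theoret. Comput. Sci.* 550 (2014). arXiv:1405.5209.

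[6] T. Herman, Probabilistic self-stabilization, *Inform. Process. Lett.* 35 (1990), 63–67.

[7] S. Kiefer, A. S. Murawski, J. Ouaknine, B. Wachter and J. Worrell, Three tokens in Herman's algorithm, *Formal Aspects of Computing* 24 (2012), 671–678.

[8] S. Kiefer, A. S. Murawski, J. Ouaknine, J. Worrell and L. Zhang, On stabilization in Herman's algorithm, *ICALP 2011*. arXiv:1104.3100.

[9] A. McIver and C. Morgan, An elementary proof that Herman's ring is $\Theta(N^2)$, *Inform. Process. Lett.* 94 (2005), 79–84.
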